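# Bursting in a nonlinear neuron model with resets: the length of the spike-adding cascade and the chaos in its transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In adaptive integrate-and-fire neurons, raising the reset voltage adds spikes to the bursts one at a time. Rubin, Signerska-Rynkowska, Touboul and Vidal proved that any fixed number of steps of this cascade occurs when the timescale ratio $\varepsilon$ is small. We follow the cascade to its end. For a class that includes the standard models, we prove that it is finite and find the asymptotics of its length: $d^3(\varepsilon\log\frac1\varepsilon)^{-4}$ for the quartic model and $(\varepsilon/d)e^{d/\varepsilon-1}$ for the exponential model, where $d$ is the adaptation increment. We construct parameter windows for all but a vanishing fraction of these periods. In each window the bursting orbit attracts almost every initial condition. For fixed periods, consecutive windows are exponentially close. Every transition between these windows contains a set of reset values of positive measure with an absolutely continuous invariant probability measure. No hypothesis on the Schwarzian derivative is made.

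**Key words.** hybrid dynamical systems, bursting, spike-adding, period-incrementing, unimodal maps, metric chaos

**AMS subject classifications.** 34E17, 37E05, 37G15, 37N25, 92C20

## Introduction

Many nerve cells fire in bursts, and the number of spikes in a burst is part of the signal they transmit. A model of bursting should therefore explain how this number depends on the parameters, whether it depends on the initial state, and how large it can become.

Adaptive integrate-and-fire models [1, 4, 16] are a natural place to ask these questions. They consist of a planar flow and a reset rule, and their firing patterns are the orbits of a single map of the line, the *adaptation map* of Touboul and Brette [17]. Simulations in [17] showed windows of bursts with $2,3,4,\dots$ spikes as the reset voltage grows, with irregular firing between the windows.

The use of one-dimensional maps to explain such sequences goes back to Rinzel and Troy [12] and Levi [7]; see also [9, 11]. For smooth square-wave bursters, Terman [14] analyzed the passage from bursting to continuous spiking, and Lee and Terman [6] studied uniqueness and stability of the bursting orbit away from narrow transitions. Webb [20] gave conditions, involving the Schwarzian derivative of an iterate, for a bursting map to have an invariant density.

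The closest work to ours is that of Rubin, Signerska-Rynkowska, Touboul and Vidal [13]. They compared the adaptation map with its piecewise linear singular limit and obtained any prescribed finite number of windows. They also proved topological chaos, and derived metric chaos from additional hypotheses that were left unverified. Later, Desroches, Kowalczyk and Rodrigues [2] studied a piecewise linear variant. They constructed cycles with any given number of resets and showed that canard cycles organize the passage from two resets to three. They point out that their existence result leaves open whether the number of resets is bounded.

Here we replace the comparison with the singular limit by estimates that are uniform in the reset voltage, even when it grows with $1/\varepsilon$. This allows us to determine the length of the cascade, the basins of its orbits and the size of its transitions, and to prove metric chaos unconditionally.

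Section 1 presents the model and the results. Section 2 contains the estimates on the adaptation map. In Section 3 we construct the cascade and compute its length. Section 4 treats the transitions.

## 1. Background and main results

### 1.1. The model and its adaptation map

The voltage $v$ and the adaptation variable $w$ obey
$$\dot v=F(v)-w+I,\qquad \dot w=\varepsilon(bv-w),\tag{1.1}$$
with $b,\varepsilon>0$. When $v$ blows up, it is reset to a value $r$ (written $v_R$ in [13]), and $w$ is increased by $d>0$. We put
$$f(v)=F(v)+I,\qquad G(v)=f(v)-bv .$$
The first two assumptions are those of [13] for small $\varepsilon$, and they hold throughout.

**Assumption 1.** $F$ is $C^3$ and strictly convex, $F'$ has a negative (possibly infinite) limit at $-\infty$, and $\liminf_{v\to\infty}F(v)/v^{2+\eta_0}>0$ for some $\eta_0>0$.

**Assumption 2.** $G>0$ on $\mathbb R$.

The third is used only when the reset voltage ranges over an unbounded set.

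**Assumption 3.** There is $v_1$ such that $\frac12G'^2\le GG''\le G'^2$ on $[v_1,\infty)$.

It holds for every polynomial satisfying Assumption 1, in particular for the quartic model $F=v^4+2av$. It also holds for the exponential model $F=e^v-v$.

Let $(v_F,w_F)$ be the minimum of the graph of $f$. As in [13], we take $r>v_F$. Every solution of (1.1) blows up in finite time, and $w$ has a finite limit at that time [13, 17]. Let $H(v,w)$ be $d$ plus this limit, for the solution starting at $(v,w)$. The adaptation map is $\Phi=H(r,\cdot)$. We write
$$w^*=f(r),\qquad w_j=\Phi^j(w^*).$$
A periodic orbit has itinerary $\mathcal L^i\mathcal R^j$ if it consists of $i$ points below $w^*$ followed by $j$ points above $w^*$.

### 1.2. Summary of the main results

The period-incrementing theorem of [13, Section 3.2] starts from a fixed integer $N$. For $\varepsilon$ below a threshold depending on $N$, it gives ordered intervals of reset values on which $\Phi$ has a stable orbit of itinerary $\mathcal L^{k-1}\mathcal R$, for $3\le k\le N$. The set of points that might escape this orbit has measure tending to zero with $\varepsilon$. We strengthen this in three directions.

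First, under the same assumptions, the exceptional set has measure exactly zero, all other periodic orbits are repelling, and the gaps between consecutive windows have length at most $e^{-c/\varepsilon}$ (Theorem 3.2).

Second, we let $N$ depend on $\varepsilon$ and find how large it can be. Define
$$N_\varepsilon=\sup\{k:\ \text{for some } r>v_F,\ \Phi \text{ has a periodic orbit of itinerary } \mathcal L^{k-1}\mathcal R\}.$$
Under Assumption 3, we construct the windows up to $N=(1-o(1))N_\varepsilon$, and we determine $N_\varepsilon$ asymptotically (Theorem 3.4). In particular,
$$N_\varepsilon\sim\frac{d^3}{\big(\varepsilon\log(1/\varepsilon)\big)^4}\quad\text{(quartic model)},\qquad N_\varepsilon\sim\frac\varepsilon d\,e^{d/\varepsilon-1}\quad\text{(exponential model)}.$$
For sufficiently large $r$ the neuron returns to tonic spiking. Thus the threshold in [13] cannot be made independent of $N$.

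Third, every gap between our windows contains a set of reset values of positive measure for which $\Phi$ is metrically chaotic (Theorem 4.1).

## 2. The adaptation map near the singular limit

Set
$$u=f(v)-w,\qquad \lambda(v)=f'(v)-\varepsilon,\qquad \sigma(v)=\frac{\varepsilon G(v)}{\lambda(v)},\qquad \Lambda(z,v)=\int_z^v\lambda .$$
Here $\lambda$ is the divergence of (1.1), and $\sigma$ is, to first order, the height of the repelling slow manifold above the $v$-nullcline. Along solutions,
$$\dot v=u,\qquad \dot w=\varepsilon(u-G),\qquad \dot u=\lambda u+\varepsilon G.\tag{2.1}$$

Define $r_0>v_F$ by $f(r_0)=w_F+d/2$. Fix $v_0\in(v_F,r_0)$ and $\delta\in(0,\frac12)$. We treat two cases together.

- In the *bounded case*, $\mathcal V=[v_0,R]$ for a fixed $R>r_0$.
- In the *global case*, Assumption 3 holds and $\mathcal V=[v_0,\infty)$. We enlarge $v_1$ so that $v_1>r_0$ and $G'(v_1)>0$. Statements involving $v_1$ refer to this case only.

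Throughout, $\varepsilon\le b$ is small. Positive constants $c,C$ may depend on the model, on $\delta$ and, in the bounded case, on $R$. These constants and all $o(1)$ terms are uniform in $r$, $w$ and the period. In statements about $\Phi$, the functions $f',G,\lambda,\sigma$ are evaluated at $r$ unless another argument is shown.

We have $\sigma'=\varepsilon(G'\lambda-GG'')/\lambda^2$ and $\lambda\ge G'$. Hence $0\le\sigma'\le\varepsilon$ on $[v_1,\infty)$. By compactness of the remaining range, on $\mathcal V$,
$$\lambda\ge c,\qquad \sigma\ge c\varepsilon,\qquad |\sigma'|\le C\varepsilon,\qquad \sigma(v)\le C\sigma(\tilde v)\ \text{ for } v\le\tilde v.\tag{2.2}$$

The dynamics is governed by the first of the following quantities:
$$M(r)=\frac{w_1-w^*}{\sigma},\qquad D(w)=w_1-\Phi(w),\qquad Q(w)=\Phi'(w)^2\,\frac{w_1-w}{D(w)} .$$
The function $Q$ is the squared derivative of $\Phi$ in the metric $|dw|/\sqrt{w_1-w}$. Metrics with this singularity at a critical value are a classical tool for unimodal maps, going back to the example of Ulam and von Neumann.

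**Proposition 2.1.** *There are a constant $\kappa>0$ and a number $p=w_F+d+o(1)$, both independent of $r$, with the following property. Put $\omega=e^{-\kappa/\varepsilon}$. If $r\in\mathcal V$, $r\ge r_0$ and $M(r)\ge1+\delta$, there are points $w^*<\xi_-<\xi_+$, depending differentiably on $r$, such that:*

*(a) $\xi_+-w^*=(1+o(1))\sigma$, $\ w_1-\xi_+\ge\delta M\sigma/2$, and $\xi_+-\xi_-\le C\sigma e^{-cM}$;*

*(b) $\xi_--w^*>\omega\sigma$, and on $[w^*,\xi_-]$ we have $\Phi\ge\xi_++\delta\sigma/4$ and $|\Phi'|\le\omega^{-1/2}$;*

*(c) for $w>\xi_+$ we have $p<\Phi(w)\le p+\omega^4$ and $|\Phi'(w)|\le\omega^4/(w-\xi_+)$;*

*(d) $Q>1$ on $[p,\xi_+]\setminus\{w^*\}$.*

The proof rests on four lemmas. The first gives exact identities. The others treat orbits that spike directly, orbits that follow the repelling branch, and orbits that fall onto the attracting branch.

**Lemma 2.2.** *For every $\varepsilon>0$, the function $H$ is $C^3$, and there is a positive $C^2$ function $\mu$ with*
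$$H_w=\mu u,\qquad H_v=\varepsilon\mu(G-u),\qquad \dot\mu=-\lambda\mu .\tag{2.3}$$
*Thus $w^*$ is the only critical point of $\Phi$, and it is a non-degenerate maximum. On $(-\infty,w^*]$, the map $\Phi$ is concave and $0\le\Phi'<1$.*

*Proof.* By (2.1), every orbit enters $\{u>0\}$ and stays there. In that region $dw/dv=\varepsilon(bv-w)/(f(v)-w)$. For bounded $w$ and large $v$, the right side and its $w$-derivatives are $O(v/f(v))$, which is integrable. So $H(V,\cdot)$ is smooth on any given bounded set when $V$ is large. Composing with the transition map to $\{v=V\}$ shows that $H$ is $C^3$. The variational equation gives
$$H_w=\exp\Big(-\int_v^\infty\frac{\varepsilon G}{u^2}\,dv\Big)\in(0,1)\qquad\text{when } u>0,\tag{2.4}$$
the integral being taken along the orbit. This expression decreases with $w$, because orbits are ordered.

The gradient of $H$ is orthogonal to the nonvanishing field (1.1), which defines $\mu$. The identity $H_{vw}=H_{wv}$ reads $\dot\mu=-\lambda\mu$. Since $\mu>0$ on $\{u>0\}$, it is positive everywhere. ∎

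*Remark.* Formula (2.3) is the classical divergence formula for planar transition maps, written with an integrating factor. A related link between $\Phi$ and transverse Lyapunov exponents appears in [3]. Concavity is proved in [17]. The statements on $w^*$ are proved in [13, Section 4.1], where non-degeneracy requires $F'(r)>\varepsilon$.

Call $\Phi(w)-w$ the *step* at $w$. By Lemma 2.2,
$$\Phi(w)-w\ge w_1-w^*=M\sigma\qquad\text{for } w\le w^*.\tag{2.5}$$

An orbit starting at $(r,w)$ with $w>w^*$ moves left until it meets the $v$-nullcline, at a *turning point* $v=z<r$. It then moves right. On the leftward part, $y=-u>0$ solves
$$\frac{dy}{dv}=-\lambda+\frac{\varepsilon G}{y}.\tag{2.6}$$
Every $z<r$ occurs, and $z$ decreases as $w$ increases. We have $\Phi(w)=P(z)$, where $P(z)=H(z,f(z))$. The function $P$ does not depend on $r$, and it satisfies $P(r)=w_1$ and $P'=\varepsilon G\mu>0$.

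For $v\ge v_0$, put $m=\mu\cdot(u+\sigma)$. From (2.1) and (2.3),
$$\dot m=\mu\sigma'u,\qquad P'(z)=\lambda(z)\,m(z,f(z)).\tag{2.7}$$

**Lemma 2.3.** *At every point with $v\in\mathcal V$ and $u\ge0$,*
$$|m-1|\le\frac{C\varepsilon}{\lambda(v)}\log\Big(2+\frac{G(v)}{u+\sigma(v)}\Big)=o(1),\tag{2.8}$$
*and $m\le1$ if $v\ge v_1$. For $r\in\mathcal V$ and $w=w^*-u\in[w_F,w^*]$,*
$$\Phi(w)-w=d-\sigma\log\frac{G+\sigma}{u+\sigma}+O(\sigma).\tag{2.9}$$

*Proof.* Start an orbit at $v=z$ with $u=u_0\ge0$. Then $u(v)\ge u_0+\Lambda(z,v)$, and by (2.7),
$$\frac{d\log m}{dv}=\frac{\sigma'}{u+\sigma}.$$
Also $m\to1$ as $v\to\infty$, by (2.4). This proves $m\le1$ for $z\ge v_1$.

In the global case, (2.2) gives
$$|\log m|\le C\varepsilon\int_z^\infty\frac{dv}{A+\Lambda(z,v)},\qquad A=u_0+\sigma(z).$$
In the bounded case we integrate only up to $R+1$. Beyond that point $u\ge cG$, so $m=1+O(\varepsilon)$ at $v=R+1$ by (2.4). The same bound therefore holds up to a term $O(\varepsilon)$.

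Split the integral at the point where $\Lambda(z,v)=G(z)$. The first part is at most $\lambda(z)^{-1}\log(1+G(z)/A)$. On the second part $G(v)\le G(z)+\Lambda(z,v)\le2\Lambda(z,v)$, so it is at most
$$2\int_z^\infty \frac{dv}{G}\le \frac{C}{\lambda(z)}.$$
For bounded $z$ the last inequality is clear, and for $z\ge v_1$ it follows from $1/G\le2G''/G'^2$. This proves (2.8). Its right side is $o(1)$ because $G/\sigma=\lambda/\varepsilon\ge c/\varepsilon$.

The orbit from $(r,br)$ has initial value $u=G(r)$ and stays in $\{br\le w\le bv\}$. Hence
$$0\le\Phi(br)-br-d\le\varepsilon b\int_r^\infty\frac{v-r}{G(v)}\,dv\le C\varepsilon .$$
The derivative of the step with respect to $u$ is
$$1-\Phi'=\frac{\sigma}{u+\sigma}+(1-m)\frac{u}{u+\sigma}.\tag{2.10}$$
In the stated range $u\le CG$, and (2.8) gives $\int_0^{CG}|1-m|\,du\le C\sigma$. Integrating (2.10) from $u=G$ yields (2.9). ∎

Taking $u=0$ in (2.9), we obtain
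$$M=\frac d\sigma-\log\frac\lambda\varepsilon+O(1).\tag{2.11}$$
We shall use three consequences.

- For bounded $r$, all steps on $[w_F,w^*]$ equal $d+o(1)$, and $M\ge c/\varepsilon$.
- If $M\ge0$, then $\sigma=o(1)$ and these steps are at most $d+o(1)$. In particular $M\sigma\le2d$ and $M\le C/\varepsilon$.
- If $M\ge1$, then
$$GM\ge c\,\varepsilon^{-1/2}.\tag{2.12}$$
This is clear when $G\ge\varepsilon^{-1/2}$. Otherwise $\sigma\le C\varepsilon^{1/2}$ and $\lambda\le CG$, and (2.11) applies.

**Lemma 2.4.** *There is $z_0<v_F$, independent of $\varepsilon$, with the following property. For $r\in\mathcal V$ with $r\ge r_0$, let $\xi_+>w^*$ be the point whose orbit turns at $z_0$. Then $\xi_+-w^*=(1+O(\varepsilon))\sigma$. If $r\ge v_1+1$, then also $\xi_+-w^*\le\sigma+e^{-c/\varepsilon}$. Moreover,*
$$\Phi'(w)^2\ge c\big(e^{cD(w)/\sigma}-1\big)\qquad\text{on }[w^*,\xi_+].\tag{2.13}$$

*Proof.* Suppose first that $z\ge v_0$. Parametrize the leftward part of the orbit by $\tau=\int\lambda\,|dt|$, counted from the turning point. By (2.6),
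$$\frac{dy}{d\tau}=\sigma(v)-y,\qquad \frac{d\Lambda(z,v)}{d\tau}=y .$$
Let $\sigma_-$ and $\sigma_+$ be the minimum and maximum of $\sigma$ on $[z,r]$, and let $\phi(\tau)=\tau-1+e^{-\tau}$. At the reset line we get
$$\sigma_-(1-e^{-\tau})\le y\le\sigma_+(1-e^{-\tau}),\qquad \sigma_-\phi(\tau)\le\Lambda(z,r)\le\sigma_+\phi(\tau).\tag{2.14}$$
By (2.3), (2.7) and (2.8),
$$|\Phi'(w)|=(1+o(1))\frac{ye^\tau}{\sigma(z)},\qquad D(w)=(1+o(1))\Lambda(z,r).\tag{2.15}$$
With (2.2), this gives $|\Phi'|\ge c(e^\tau-1)$ and $\phi(\tau)\ge cD/\sigma(r)$. Since $\phi\le\min(\tau,\tau^2/2)$, we have $(e^\tau-1)^2\ge\tau^2e^\tau\ge e^{\phi}-1$. So (2.13) holds for these orbits.

For the others, fix $z'<v_F<v'<v_0$ with $f(z')=f(v')$. We claim that
$$y(v_0)\le2\max_{[v',v_0]}\sigma=O(\varepsilon)\qquad\text{whenever } z\in[z',v_0).$$
If not, (2.6) gives $dy/dv\le-\lambda/2$ on all of $[v',v_0]$, so $y(v')\ge c'$ for a constant $c'>0$. On $[z',v']$ we have $f\le f(v')$, and $dw/dv=\varepsilon(1+G/y)=O(\varepsilon)$ as long as $y\ge c'/2$. Therefore $y\ge c'-O(\varepsilon)$ on $[z',v']$, which contradicts $z\ge z'$.

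Now count $\tau$ from $v=v_0$. The claim and (2.2) give $y(v)\le C\sigma(v)$ on $[v_0,r]$. At the reset line, therefore,
$$\tau\ge c_0/\varepsilon,\qquad y\ge c\varepsilon,\qquad \Lambda(v_0,r)\le C\sigma(r)\tau,$$
for a constant $c_0>0$. The orbit stays in $\{w\ge bz'\}$. Hence $D\le2\Lambda(v_0,r)+C\le C\sigma(r)\tau$. For the same reason, the orbit returns to $v=v_0$ with $u\le C$, so $\mu\ge c$ there by (2.8).

By (2.1), the integral of $\varepsilon G\,dt$ over the excursion into $\{v\le v_0\}$ equals the decrease of $w$. The excursion thus lasts at most $C/\varepsilon$. If $z\ge z_0$, where $z_0\in(z',v_F)$, then $\lambda\ge f'(z_0)-\varepsilon$ during this time. By (2.3),
$$|\Phi'(w)|\ge c\varepsilon\exp\big(\tau-C|f'(z_0)|/\varepsilon\big).$$
The constants do not depend on $z_0$. Choose $z_0$ so close to $v_F$ that $C|f'(z_0)|\le c_0/4$. Then $\Phi'^2\ge e^\tau\ge e^{cD/\sigma(r)}$, which completes the proof of (2.13).

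Finally, along the orbit of $\xi_+$,
$$\frac{d}{d\tau}(y-\sigma)=-(y-\sigma)-\frac{\sigma'y}{\lambda}.$$
The last term is $O(\varepsilon\sigma(r))$ on $[v_0,r]$, which gives the first estimate on $\xi_+$. On $[v_1,r]$ we have $\sigma'\ge0$, and $\tau$ gains at least $c/\varepsilon$ over $[v_1,v_1+1]$. This gives the second. ∎

**Lemma 2.5.** *Let $p=\inf P$. Then $p=w_F+d+o(1)$, and Proposition 2.1(c) holds for some $\kappa>0$.*

*Proof.* Fix $z_1\in(z_0,v_F)$, and follow an orbit to the right from a turning point $z\le z_0$. On $(-\infty,z_1]$ we have $G'<0$ and $\lambda\le-c|G'|$. Let $K=2/|f'(z_1)|$. On the curve $u=K\varepsilon G$,
$$\frac{du}{dv}=\lambda+\frac1K\le\frac\lambda2<K\varepsilon G'.$$
Thus $u\le K\varepsilon G$ on $[z,z_1]$, and
$$\int_z^{z_1}\frac\lambda u\,dv\le-\frac c\varepsilon\log\frac{G(z)}{G(z_1)}.$$
On $[z_0,z_1]$ we have $du/dv\ge1$ whenever $u\le c\varepsilon$. So $u(z_1)\ge c\varepsilon$, and $\mu\le C/\varepsilon$ at that point by (2.4). Since $G(z)\ge G(z_0)>G(z_1)$, a suitable $\kappa$ gives
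$$\mu(z,f(z))\le\frac C\varepsilon\Big(\frac{G(z_1)}{G(z)}\Big)^{c/\varepsilon}\le\frac{\omega^5}{G(z)^3}.\tag{2.16}$$
The function $G$ grows at least linearly at $-\infty$. Integrating $P'=\varepsilon G\mu$ therefore gives $P(z_0)-p\le\omega^4$, the first half of (c).

For $w>\xi_+$, let $\Theta(w)>0$ be the value of $y$ at $v=z_0$. By (2.6), $\Theta'(w)=\exp\int_{z_0}^r\varepsilon G/y^2\,dv$, which decreases with $w$. So $\Theta$ is concave, and $\Theta'(w)\le\Theta(w)/(w-\xi_+)$.

On $[z,z_0]$ we have $dy/dv\le|G'|$ whenever $y\ge G(z)$, so $\Theta\le2G(z)$. Also, $\mu$ increases in time along this piece of orbit, since $\lambda<0$. Thus
$$|\Phi'(w)|\le\Theta'\,\Theta\,\mu(z,f(z))\le\frac{4G(z)^2\,\mu(z,f(z))}{w-\xi_+},$$
and (2.16) gives the second half of (c).

It remains to locate $p$. The choice of $v_0>v_F$ in Lemma 2.3 was arbitrary. Hence $p\le P(z)=f(z)+d+o(1)$ for each fixed $z>v_F$, which gives $p\le w_F+d+o(1)$.

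Conversely, fix $\eta>0$. The orbit from $(z_0,f(z_0))$ stays in $\{w\ge bz_0\}$. Whenever $w\le w_F-\eta$, we have $u\ge c_\eta G(v)$, and so $|dw/dv|\le C_\eta\varepsilon(1+|v|)/G(v)$. This bound is integrable. Hence $P(z_0)\ge w_F+d-\eta-o(1)$, and the same holds for $p$. ∎

*Proof of Proposition 2.1.* Part (c) is Lemma 2.5. The first two claims in (a) follow from Lemma 2.4 and $M\ge1+\delta$.

Define $\xi_->w^*$ by $D(\xi_-)=\eta M\sigma$, where $\eta\le\delta/4$ is a small constant. On $[w^*,\xi_-]$ we then have $\Phi\ge\xi_++\delta\sigma/4$ and $D\le2\eta d$. For small $\eta$, the turning points of these orbits satisfy $z\ge v_0$, so $\xi_-<\xi_+$. By (2.14) and (2.15), $\tau\le1+C\eta/\varepsilon$, and so
$$|\Phi'|\le C\varepsilon^{-1}e^{C\eta/\varepsilon}\le\omega^{-1/2}$$
once $\eta$ is fixed small enough. Hence $\xi_--w^*\ge\eta\sigma\omega^{1/2}>\omega\sigma$, which completes (b). By (2.13),
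$$\xi_+-\xi_-\le C\int_{\eta M\sigma}^\infty e^{-cD/\sigma}\,dD\le C\sigma e^{-cM},$$
which completes (a).

We prove (d) first for $w=w^*-u<w^*$. Put $x=u/\sigma$. By (2.8),
$$\Phi'=(1+o(1))\frac{x}{1+x},\qquad D=(1+o(1))\,\sigma\,(x-\log(1+x)).$$
Since $w_1-w\ge\sigma(1+x)$, we get
$$Q\ge(1-o(1))\,\frac{x-x/(1+x)}{x-\log(1+x)} .$$
The fraction exceeds $1$ for $x>0$ and tends to $2$ as $x\to0$. So $Q>1$ for $x\le K$, for any fixed $K$ and small $\varepsilon$.

For $x\ge K$, we use (2.8), (2.10) and $u\le CG$. They give $u(1-\Phi')\le C_1\sigma$, with $C_1$ independent of $K$. Thus $\Phi'^2(w_1-w)\ge u-2C_1\sigma$. On the other hand, $u-D$ increases with $u$, so $D\le u-\sigma(\log(1+K)-o(1))$. It suffices to take $\log(1+K)>2C_1$.

For $w\in(w^*,\xi_+]$, part (a) and (2.13) give
$$Q\ge cM\,\frac{e^{cD/\sigma}-1}{D/\sigma}.$$
So $Q>1$ unless both $M\le C$ and $D\le C\sigma$. If both hold, we are in the global case with $r\ge v_1+1$ and $D=o(1)$, so $z\ge v_1$. Then $\sigma_-=\sigma(z)$ and $\sigma_+=\sigma(r)$. By (2.14) and (2.15),
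$$|\Phi'|\ge(1-o(1))(e^\tau-1),\qquad D\le(1+o(1))\frac{\sigma\tau^2}{2},\qquad w_1-w\ge\sigma-y\ge\sigma e^{-\tau}.$$
Hence $Q\ge2-o(1)$. ∎

## 3. Period-incrementing along the whole cascade

We first identify the range of reset values to which Proposition 2.1 applies in the global case. Recall that $M\sigma=P-f$. For $r\ge v_1$, (2.7) and Lemma 2.3 give
$$(M\sigma)'=\lambda m-f'\le-\varepsilon .\tag{3.1}$$
Since $\sigma'\ge0$, it follows that $M'\le-\varepsilon/\sigma\le-G'/G$ wherever $M\ge0$. Also $M\to\infty$ on bounded sets as $\varepsilon\to0$.

So for each $\theta\in[0,2]$ there is a unique $\rho_\theta\ge r_0$ with $M(\rho_\theta)=\theta$. We have $M>\theta$ to its left and $M<\theta$ to its right. Moreover $\rho_\theta\to\infty$ as $\varepsilon\to0$, and
$$\Big|\log\frac{G(\rho_\theta)}{G(\rho_1)}\Big|\le|\theta-1|.\tag{3.2}$$
In the global case we put $R=\rho_{1+\delta}$. In both cases, Proposition 2.1 then applies on $[r_0,R]$.

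### 3.1. Attracting periodic orbits and their basins

Let $r\in[r_0,R]$. For $w\le w^*$ we have $w^*-w\ge D(w)$. Proposition 2.1(a) and (2.8) therefore give
$$w\le w^*,\quad \Phi(w)\le\xi_++\tfrac{\delta\sigma}4\qquad\Longrightarrow\qquad w\le w^*-\tfrac{\delta\sigma}4,\quad \Phi'(w)\ge c.\tag{3.3}$$

**Proposition 3.1.** *Let $r\in[r_0,R]$ and $k\ge2$, and suppose that*
$$w_2,\dots,w_{k-1}<w^*,\qquad w_k\le\xi_--\omega\sigma,\qquad w_{k+1}\ge\xi_++\omega\sigma .\tag{3.4}$$
*Then $\Phi$ has an attracting orbit of period $k$ whose basin is open and has full Lebesgue measure in $\mathbb R$. All other periodic orbits are repelling. The itinerary is $\mathcal L^{k-1}\mathcal R$ if $w_k<w^*$, and $\mathcal L^{k-2}\mathcal R^2$ if $w_k>w^*$. If $w_k=w^*$, the orbit contains $w^*$.*

*Proof.* Let $B_2=[p,p+\omega^4]$ and $B_{j+1}=\Phi(B_j)$. Then $w_j\in B_j$. Recall that $\sigma\ge c\varepsilon$, which is much larger than $\omega$. By (3.3) and induction, $B_j\subset(-\infty,w^*)$ for $j<k$, and $|B_j|\le\omega^4$ for $j\le k$.

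Hence $B_k\subset(-\infty,\xi_-]$ and $|B_{k+1}|\le\omega^3$. It follows that $B_{k+1}\subset[\xi_++\omega^2,\infty)$, where $|\Phi'|\le\omega^2$, and that $B_{k+2}\subset B_2$. So $\Phi^k$ maps $B_k$ into itself, with derivative at most $\omega$ in absolute value.

Its fixed point $x$ has least period $k$, since exactly one of $B_2,\dots,B_{k+1}$ meets $(\xi_+,\infty)$. The sign of $x-w^*$ is that of $w_k-w^*$. This is clear if $w^*\notin B_k$. Otherwise it follows from the contraction and $\Phi^k(w^*)=w_k$. This determines the itinerary.

Every orbit that meets $(\xi_+,\infty)$ enters $B_2$ and is attracted. By (2.5) and the definition of $p$, every orbit enters $[p,\infty)$ and stays there. So a point outside the basin is eventually mapped into the compact set $Z$ of points whose forward orbits stay in $[p,\xi_+]$.

The set $Z$ does not contain $w^*$, so $\min_ZQ>1$. For $w\in Z$,
$$\prod_{i<n}Q(\Phi^i(w))=(\Phi^n)'(w)^2\,\frac{w_1-w}{w_1-\Phi^n(w)} .$$
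The last factor is bounded, so $\Phi$ is uniformly expanding on $Z$. In particular, the periodic orbits in $Z$ are repelling.

The set $Z$ has measure zero by the standard distortion argument [8, Section III.2]. Indeed, expanding small neighborhoods of a density point would produce an interval contained in $Z$. The images of that interval would grow exponentially inside a bounded set, which is impossible. Finally, preimages of null sets are null, because $\Phi'$ vanishes only at $w^*$. ∎

### 3.2. The period-incrementing cascade

**Theorem 3.2 (Period-incrementing).** *Either fix an integer $N\ge3$, or suppose that Assumption 3 holds, fix $\delta\in(0,\frac12)$, and let*
$$N=\lfloor(1-2\delta)F(\rho_1)/d\rfloor .$$
*For all sufficiently small $\varepsilon$ there are intervals $J_k=[a_k,b_k]$, $2\le k\le N$, with $b_{k-1}<a_k$, and points $s_k\in(a_k,b_k)$, such that:*

1. *For $r\in J_k$, the map $\Phi$ has an attracting orbit of period $k$ whose basin is open and has full measure. Every other periodic orbit is repelling.*
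2. *This orbit has itinerary $\mathcal L^{k-1}\mathcal R$ for $r\in(s_k,b_k]$. It contains $w^*$ for $r=s_k$, and has itinerary $\mathcal L^{k-2}\mathcal R^2$ for $r\in[a_k,s_k)$.*
3. *For $3\le k\le N$, we have $F(a_k)-F(b_{k-1})\le Ce^{-cM(a_k)}$.*
4. *For fixed $k$, as $\varepsilon\to0$, we have $f(a_k)\to w_F+(k-1)d$ and $f(b_k)\to w_F+kd$. Moreover $s_k-a_k=O(\varepsilon)$ and, for $k\geq3$, $\,a_k-b_{k-1}\le e^{-c_k/\varepsilon}$ with $c_k>0$.*

*Remark.* By parts 2 and 4, any fixed compact interval on which $(k-1)d<f(r)-w_F<kd$ lies in $(s_k,b_k]$ for small $\varepsilon$. The first alternative thus contains the theorem of [13].

To order the windows, we need to know how the critical orbit moves with $r$. Put $u_j=w^*-w_j$ and $\Delta_j=(\xi_+-w_j)/\sigma$. Primes on these quantities denote $d/dr$.

**Lemma 3.3.** *Let $r\in[r_0,R]$ and $k\ge2$. Suppose that $w_2,\dots,w_{k-1}<w^*$ and $w_k\le\xi_++\delta\sigma/4$. Then $u_k'\ge cf'M\sigma$. If also $w_k\ge w^*$, then $\Delta_k'\ge cf'M$.*

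*Proof.* Since $w_2=H(r,P(r))$, formulas (2.3) and (2.7) give
$$|w_2'|\le|\Phi'(w_1)|\,(\lambda/M+\varepsilon+2\lambda).$$
By Proposition 2.1(a) and (c), $\Phi'(w_1)=o(1)$. So $u_2'\ge f'/2$, which proves the first claim for $k=2$.

Differentiating $u_{j+1}=f(r)-H(r,f(r)-u_j)$ and using (2.3), we obtain
$$u_{j+1}'=\Phi'(w_j)\,u_j'+f'-\lambda\,m(r,w_j).\tag{3.5}$$
For $2\le j\le k-2$, concavity gives $\Phi'(w_j)\ge(w_{j+2}-w_{j+1})/(w_{j+1}-w_j)$. Also $\Phi'(w_{k-1})\ge c$ by (3.3). For $k\ge3$ the product telescopes:
$$\prod_{j=2}^{k-1}\Phi'(w_j)\ge c\,\frac{w_k-w_{k-1}}{w_3-w_2}\ge cM\sigma .$$
If $r\ge v_1$, the terms $f'-\lambda m$ in (3.5) are positive. If $r$ is bounded, then $M\sigma\ge c$, the period $k$ is bounded, and each of these terms is $o(1)$. The first claim follows in both cases.

For the second, let $y=\xi_+-w^*$. As a function of $r$, it solves (2.6). Therefore
$$\sigma\Delta_k'=u_k'+\lambda\,\frac{\sigma-y}{y}-\Delta_k\sigma' .$$
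By Lemma 2.4, the middle term is $O(\varepsilon)$ for bounded $r$, and is at least $-C\lambda\varepsilon^{-1}e^{-c/\varepsilon}$ for $r\ge v_1+1$. The last term is $O(\varepsilon)$, because $|\Delta_k|\le2$. By (2.2) and (2.12), these bounds are negligible compared with $\lambda M\sigma=\varepsilon GM$. ∎

*Proof of Theorem 3.2.* For fixed $N$, use the bounded case with $f(R)=w_F+(N+1)d$. Otherwise use the global case, where (3.2) gives $f(R)\ge(e^{-\delta}-o(1))F(\rho_1)$. We have $w_2=w_F+d+o(1)$, and the steps are at most $d+o(1)$. In both cases, therefore, $w_2,\dots,w_{N+1}<w^*$ at $r=R$.

Put $s_1=r_0$. At this parameter $w_2=w^*+d/2+o(1)$. Let $2\le k\le N+1$, and assume inductively that

- $w_2,\dots,w_{k-1}<w^*$ on $(s_{k-1},R]$;
- $w_k>\xi_++\delta\sigma/4$ at $s_{k-1}$.

By Lemma 3.3, $u_k$ has positive derivative at each of its zeros in $(s_{k-1},R)$. It therefore has exactly one zero $s_k$, and is positive on $(s_k,R]$. At $s_k$ we have $w_{k+1}=w_1\ge\xi_++\delta\sigma/2$, so the induction continues.

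On $(s_{k-1},s_k)$ we have $w_k>w^*$. By Lemma 3.3, $\Delta_k$ crosses the level $-\omega$ exactly once in this interval, and increases from there until $s_k$. Call the crossing point $b_{k-1}$. Let $a_k$ be the last point of $(b_{k-1},s_k)$ at which $w_k=\xi_--\omega\sigma$. It exists by Proposition 2.1(b).

Now let $2\le k\le N$. On $[a_k,s_k]$ we have $w^*\le w_k\le\xi_--\omega\sigma$, so $w_{k+1}\ge\xi_++\delta\sigma/4$. On $[s_k,b_k]$ we have $w_k\le w^*$ and $\Delta_{k+1}\le-\omega$. Thus (3.4) holds on $J_k$, and Proposition 3.1 gives parts 1 and 2.

Integrating $\Delta_k'\ge cf'$ over the gap, and using Proposition 2.1(a), gives
$$c\big(F(a_k)-F(b_{k-1})\big)\le\Delta_k(a_k)-\Delta_k(b_{k-1})\le Ce^{-cM(a_k)}+2\omega .$$
Since $M\le C/\varepsilon$, this is part 3.

For fixed $k$, the relation $w^*\le w_k$ on $[b_{k-1},s_k]$ keeps $r$ bounded. On this interval $w_k=w^*+o(1)$ and $w_k=w_F+(k-1)d+o(1)$. Also $M\ge c/\varepsilon$ and $|\Delta_k|\le2$ there. Part 4 now follows from Lemma 3.3 and part 3. ∎

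### 3.3. The end of the cascade

**Theorem 3.4 (Length of the cascade).** *Suppose that Assumption 3 holds. Then $N_\varepsilon\sim F(\rho_1)/d$ as $\varepsilon\to0$. For $r\ge\rho_0$, the map $\Phi$ has a globally attracting fixed point. If $F$ is a polynomial with leading term $Av^n$, then*
$$N_\varepsilon\sim\frac Ad\Big(\frac{d}{\varepsilon\log(1/\varepsilon)}\Big)^n .$$
*If $F(v)=e^v-v$, then $N_\varepsilon\sim(\varepsilon/d)\,e^{d/\varepsilon-1}$.*

*Proof.* Theorem 3.2 gives the lower bound on $N_\varepsilon$, since $\delta$ is arbitrary.

If $r\ge\rho_0$, then $\Phi$ maps $\mathbb R$ into $(-\infty,w^*]$. There $\Phi$ is increasing. Its step is strictly decreasing, positive at $br$, and nonpositive at $w^*$. So $\Phi$ has a globally attracting fixed point, as in the criterion of [17].

For the upper bound, let $x_1<\dots<x_{k-1}<w^*<x_k$ be a periodic orbit of itinerary $\mathcal L^{k-1}\mathcal R$, with $k\ge2$. Then $r<\rho_0$. Also $w^*>x_1=\Phi(x_k)>p$, so $r>r_0$. Since $x_k\le w_1$ and $x_1\ge w_2$, (2.5) gives
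$$k-1\le\frac{w_1-w_2}{w_1-w^*}.\tag{3.6}$$

Suppose first that $\rho_{1-\delta}\le r<\rho_0$. The orbit from $(r,w_1)$ starts with $y=M\sigma(r)\le(1-\delta)\sigma(r)$. By (2.2), $\sigma(v)\ge(1-\delta/2)\sigma(r)$ on an interval $[r-c,r]$. On that interval, (2.6) gives $dy/dv\ge\delta\lambda/2$ until the orbit turns. As $y(r)=o(1)$, it does turn there, and $\Lambda(z,r)\le2M\sigma/\delta$. By (2.15) and (3.6), $k\le1+4/\delta$.

Suppose next that $r\le\rho_{1-\delta}$. By (2.9), the step is at least $d-o(1)$ at points with $u\ge\sigma^2G$. The other points below $w^*$ lie in an interval of length $\sigma^2G$, and their steps are at least $M\sigma\ge\sigma/2$. Using $\sigma=o(1)$ and (3.2), we get
$$k\le\frac{f(r)-w_F}{d-o(1)}+2\sigma G+3\le(e^\delta+o(1))\frac{F(\rho_1)}{d}.$$
This proves $N_\varepsilon\sim F(\rho_1)/d$.

It remains to compute $\rho_1$ from (2.11). For a polynomial, $\sigma(\rho_1)\sim\varepsilon\rho_1/n$, so
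$$\varepsilon\rho_1\big((n-1)\log\rho_1+\log(1/\varepsilon)\big)\sim nd .$$
It follows that $\log\rho_1\sim\log(1/\varepsilon)$, and then that $\rho_1\sim d/(\varepsilon\log(1/\varepsilon))$.

For the exponential model, $\sigma(v)=\varepsilon(1+O(ve^{-v}))$ and $\sigma'(v)=O(\varepsilon ve^{-v})$. By (2.11), $\rho_1\sim d/\varepsilon$, so $d/\sigma(\rho_1)=d/\varepsilon+o(1)$. The proof of Lemma 2.3 bounds the error in (2.9) by
$$\frac{C\sigma}{\varepsilon}\sup_{v\ge r}|\sigma'(v)|+\varepsilon b\int_r^\infty\frac{v-r}{G(v)}\,dv ,$$
which is $o(\sigma)$ at $r=\rho_1$. Hence the equation $M=1$ reads
$$1=d/\varepsilon-\log(\lambda/\varepsilon)+o(1).$$
Therefore $F(\rho_1)\sim\lambda(\rho_1)\sim\varepsilon e^{d/\varepsilon-1}$. ∎

*Remark.* Finiteness does not need small $\varepsilon$. Under Assumption 3, the proof of (3.1) uses only $\varepsilon\le b$, so the fixed point is globally attracting for all large $r$. On the remaining bounded range, (3.6) and the mean value theorem bound $k$. Thus $N_\varepsilon<\infty$ whenever $\varepsilon\le b$. This includes the values $\varepsilon=0.4$, $b=0.7$ simulated in [13].

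## 4. Chaos inside the transitions

An *acip* is an invariant probability measure that is absolutely continuous with respect to Lebesgue measure. Its existence is called *metric chaos* in [13]. A unimodal map is *Collet–Eckmann* if the derivatives of its iterates at the critical value grow exponentially.

**Theorem 4.1 (Metric chaos).** *In either alternative of Theorem 3.2, let $\varepsilon$ be sufficiently small. For every $3\le k\le N$, the gap $(b_{k-1},a_k)$ contains a set of reset values of positive Lebesgue measure for which $\Phi$ is Collet–Eckmann and has an acip.*

Following [13, Section 4.3], we start from a parameter at which the critical point lands on the fixed point. The argument there assumes transversality, the absence of periodic attractors, and a negative Schwarzian derivative. We prove the first, and avoid the other two by passing to a return map.

### 4.1. A transversal connection to the fixed point

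Let $r\in[b_{k-1},a_k]$ with $k\ge3$. By (3.3), $\Phi(\xi_+)\le w_2+\omega^4<w^*$. Also $\Phi(\xi_-)>\xi_+$. So the fixed point $w^f$ of $\Phi$ lies in $(\xi_-,\xi_+)$.

**Lemma 4.2.** *There is $\bar r\in(b_{k-1},a_k)$ at which $w_k=w^f$ and $\frac d{dr}(w^f-w_k)>0$.*

*Proof.* We have $w_k>\xi_+$ at $b_{k-1}$ and $w_k<\xi_-$ at $a_k$. Hence $w_k=w^f$ at some $\bar r$ in between. Put $u^f=w^*-w^f$. The computation leading to (3.5) gives
$$(u^f)'=\frac{f'-\lambda\,m(r,w^f)}{1+|\Phi'(w^f)|}.$$
By Lemma 3.3, it is enough to show that $(u^f)'\le o(\lambda M\sigma)$.

Suppose that $r$ is bounded. Then $M\ge c/\varepsilon$, so $|\Phi'(w^f)|\to\infty$ by (2.13). By Proposition 2.1(a), $u^f=-(1+o(1))\sigma$. Thus $|m|/|\Phi'|=|u^f+\sigma|/|u^f|=o(1)$. Hence $(u^f)'=o(1)$, while $\lambda M\sigma\ge c$.

Suppose now that we are in the global case and that $r$ exceeds a large constant. Since $D(w^f)\le2d$ and $P'\ge\lambda/2$, the turning point of $w^f$ satisfies $z\ge r-1\ge v_1$. On $[z,r]$ we have $\lambda'/\lambda\le G''/G'\le G'/G\le C$, so $\lambda(z)\ge c\lambda(r)$.

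By (2.7), $m$ is nonincreasing in time along the leftward part of the orbit. Hence $m(r,w^f)\ge m(z,f(z))$, and (2.8) gives
$$f'-\lambda\,m(r,w^f)\le C\varepsilon\log(\lambda/\varepsilon)\le C\varepsilon\log(GM).$$
The last step uses $\lambda\le CG$ and (2.12). The right side is $o(\varepsilon GM)=o(\lambda M\sigma)$. ∎

### 4.2. Metric chaos

We use the following form of Jakobson's theorem [5]. It is a special case of the theorem of Thieullen, Tresser and Young [15]; see also [18]. The backward expansion condition that appears in those papers follows from the first two hypotheses below [19].

**Theorem 4.3.** *Let $(q_\nu)$ be a $C^3$ family of unimodal maps of a compact interval, with non-degenerate critical point $0$. Suppose that at an interior parameter $\bar\nu$:*

- *all periodic orbits are hyperbolic and repelling;*
- *$q_{\bar\nu}^{\,l}(0)$ is a fixed point, for some $l$;*
- *$\frac d{d\nu}\big(q_\nu^l(0)-\zeta_\nu\big)\ne0$, where $\zeta_\nu$ is the continuation of that fixed point.*

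*Then $\bar\nu$ is a density point of the set of parameters for which $q_\nu$ is Collet–Eckmann and has an acip.*

The rescaling in the next proof is the one-dimensional version of the renormalization near a homoclinic tangency [10, Chapter 3].

*Proof of Theorem 4.1.* Fix $\varepsilon$ and $k$; constants may now depend on both. In the coordinates $t=r-\bar r$ and $x=w-w^*$, the adaptation map is a $C^3$ family $g_t(x)$, with critical point $0$ and fixed point $x_t$. Let $\varphi(t,x)=g_t^k(x)-x_t$. By Lemmas 2.2 and 4.2,
$$\varphi(0,0)=0,\qquad\varphi_x(t,0)=0,\qquad \alpha:=\varphi_t(0,0)\ne0,\qquad 2\beta:=\varphi_{xx}(0,0)\ne0 .$$

*Step 1: a return map close to the quadratic family.* Let $\psi_t$ be the inverse of the decreasing branch of $g_t$. In the coordinate $w$, the map $\psi_0$ sends $[\Phi(\xi_+),\xi_+]$, which is a neighborhood of $w^*$, into $[\xi_-,\xi_+]$. By Proposition 2.1(d), it uniformly contracts the metric $|dw|/\sqrt{w_1-w}$.

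So, for $(t,x)$ near $(0,0)$, a fixed iterate of $\psi_t$ sends $x$ into an interval around $x_t$ on which $c\le|\psi_t'|\le\theta<1$. Put $\chi_n(t,x)=\psi_t^n(x)-x_t$. Uniformly near $(0,0)$,
$$|\chi_n|+|\partial_x\chi_n|\le C\theta^n,\qquad \partial_t\chi_n\to0,\qquad \big|\partial_x\log|\partial_x\chi_n|\big|\le C,\qquad \big|\partial_t\log|\partial_x\chi_n|\big|\le Cn.\tag{4.1}$$
The second estimate follows from $\partial_t\chi_{n+1}=\psi_t'\,\partial_t\chi_n+O(|\chi_n|)$. The last two follow by differentiating $\sum_{j<n}\log|\psi_t'(\psi_t^j(x))|$.

Since $\alpha\ne0$, there are $t_n\to0$ with $\varphi(t_n,0)=\chi_n(t_n,0)$. Put $\gamma_n=\partial_x\chi_n(t_n,0)$ and $t=t_n+\gamma_n^2\nu$, and define
$$S_n(\nu,Y)=\frac{\chi_n(t,\gamma_nY)-\chi_n(t,0)}{\gamma_n^2},\qquad T_n(\nu,X)=\frac{\varphi(t,\gamma_nX)-\chi_n(t,0)}{\gamma_n^2}.$$
If $S_n(\nu,Y)=T_n(\nu,X)$, then $g_t^{k+n}(\gamma_nX)=\gamma_nY$.

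We have $S_n(\nu,0)=0$, $T_n(0,0)=0$ and $\partial_XT_n(\nu,0)=0$. By (4.1), locally uniformly,
$$\partial_YS_n\to1,\qquad \partial_Y^2S_n\to0,\qquad \partial_\nu S_n\to0,\qquad \partial_\nu T_n\to\alpha,\qquad\partial_X^2T_n\to2\beta .$$
Solving for $Y$, we see that the rescaled map $g_t^{k+n}$ converges to $\alpha\nu+\beta X^2$.

After linear changes of $X$ and $\nu$, we obtain $C^3$ families $q_{n,\nu}$, with critical point $0$, that converge to $q_\nu(X)=\nu-X^2$. The convergence is locally uniform, together with the derivatives $\partial_\nu$, $\partial_X$ and $\partial_X^2$.

*Step 2: the hypotheses of Theorem 4.3.* Let $\zeta=(\sqrt{1+4\nu}-1)/2$ be the positive fixed point of $q_\nu$. The function $\nu^2-\nu-\zeta$ has positive derivative on $[1,2]$ and changes sign there. At its zero $\nu_*$ we have $q^2(0)=-\zeta$, and $q^3(0)-\zeta$ has a simple zero in $\nu$. Note that $\frac12<\zeta<1$.

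For large $n$ there are therefore $\nu_n\to\nu_*$ at which $q=q_{n,\nu_n}$ has the same transversal relation. That is, $q^2(0)=\hat\zeta$, where $\zeta$ now denotes the positive fixed point of $q$ and $\hat\zeta$ is its other preimage.

Since $\nu_*<2$, the interval between the negative fixed point and its other preimage is invariant for $\nu$ near $\nu_n$. A Möbius change of coordinates fixing $0$ makes this interval independent of $\nu$.

It remains to check that the periodic orbits of $q$ are repelling. Outside $(\hat\zeta,\zeta)$ we have $|q'|>1$. The map $h=q^2$ sends $[\hat\zeta,\zeta]$ onto itself, with $h(0)=\hat\zeta$ and both endpoints mapped to $\zeta$. Consider
$$E(X)=\frac{h'(X)^2}{h(X)-\hat\zeta}\cdot\frac{(X-\hat\zeta)(\zeta-X)}{\zeta-h(X)} .$$
By Taylor's formula, both factors extend continuously to $[\hat\zeta,\zeta]$, and they depend continuously on such a map $h$ in the $C^2$ topology. For the limit map, put $Y=\nu_*-X^2\ge\zeta$. Using $\nu_*=\zeta+\zeta^2\le2\zeta$, we compute
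$$E=\frac{16Y^2}{(\nu_*+Y)(\zeta+Y)}\ge\frac83 .$$
So $E>2$ for large $n$. Along a periodic orbit of $h$ in $(\hat\zeta,\zeta)$, the product of the values of $E$ is the squared multiplier. Thus all periodic orbits of $q$ are repelling.

*Step 3: conclusion.* Fix $n$ large. Theorem 4.3 gives a set of parameters of positive measure for which $q_{n,\nu}$ is Collet–Eckmann and has an acip. The corresponding reset values lie in the gap. Averaging the first $k+n$ images of this measure gives a $\Phi$-invariant probability measure. It is absolutely continuous because preimages of null sets are null. The Collet–Eckmann property passes to $\Phi$ by the chain rule, since $\Phi'$ is bounded along the critical orbit. ∎

*Remark (the gaps cannot be made much smaller).* Fix $k\ge3$. Between $b_{k-1}$ and $\bar r$ there is a parameter $r'$ with $w_{k+1}=w^*$. At $\bar r$, on the other hand, $w_{k+1}-w^*\ge c\varepsilon$. An orbit starting at $(r,w)$ with $w^*<w\le w_1$ returns to $v=r$ within time $C/\varepsilon$, as in Lemma 2.4. So $\mu\le e^{C/\varepsilon}$ at such points, and (3.5) gives $|\bar r-r'|\ge e^{-C/\varepsilon}$. The critical point is periodic with period greater than $k$ both at $r'$ and at the parameters $\bar r+t_n\to\bar r$. Exponential smallness is therefore the true order of the transition.

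*Remark (the Schwarzian derivative is not negative).* Fix $r\ge r_0$ and $x\in(0,1)$, and let $w=w^*+x\sigma$. The turning point argument in the proof of Theorem 3.4 gives $r-z=O(\varepsilon)$. By (2.14) and (2.15),
$$|\Phi'(w)|^{-1/2}\to\sqrt{(1-x)/x}\qquad\text{as }\varepsilon\to0.$$
This limit is strictly concave for $x>3/4$. A nonpositive Schwarzian derivative would make $|\Phi'|^{-1/2}$ convex. So the Schwarzian hypothesis used conditionally in [13] fails for all sufficiently small $\varepsilon$.

## 5. Discussion

A single number, $M(r)$, organizes the bifurcation diagram. It compares the net gain of adaptation produced by a spike fired from the nullcline with the height of the repelling slow manifold above that nullcline. When $M$ is large, the cascade resembles its singular limit, with transitions of size at most $Ce^{-cM}$. As the reset voltage grows, more adaptation decays during the upstroke, and $M$ decreases. Long bursts disappear near $M=1$, and tonic spiking is globally attracting once $M\le0$. The singular limit cannot detect this ending, because it takes place at reset values that tend to infinity as $\varepsilon\to0$.

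Several questions remain open. Our thresholds on $\varepsilon$ are not explicit. We have not described the last $o(N_\varepsilon)$ periods, nor the length of the cascade when Assumption 3 fails. Finally, Theorem 4.1 does not say what proportion of a transition is chaotic, or whether the chaotic attractors coexist with stable bursts.
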